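\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\diam{\operatorname{diam}}
\def\per{\operatorname{per}}
\def\adj{\operatorname{adj}}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\Diff{\operatorname{Diff}}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\W{\mathcal W}
\def\V{\mathcal V}
\def\eps{\varepsilon}
\def\wstar{\overset{\ast}{\rightharpoonup}}
\def\step#1#2{\par\medskip\noindent{\bf Step~#1. #2. }}

\begin{document}

\title[Area-strict limits with control of the Jacobian]{Area-strict limits of planar BV homeomorphisms with control of the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

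\begin{abstract}
Campbell, Kauranen and Radici showed that a planar $BV$ map is an area-strict limit of diffeomorphisms exactly when it satisfies the no-crossing condition $NCBV$. We prove that under the same condition the diffeomorphisms can be chosen so that every convex functional of the Jacobian converges as well, however singular it is. In particular, the area-strict limits of area-preserving diffeomorphisms are exactly the $NCBV$ maps with Jacobian one. We also show that $NCBV$ is equivalent to a factorization through two monotone $W^{1,2}$ maps. The control of the Jacobian extends to all weak* limits of homeomorphisms, with no increase of a given convex energy of linear growth.
\end{abstract}

\maketitle

\section{Introduction}

Elastic deformations should be injective, but injectivity is lost in the limits taken by the direct method. This has motivated the study of the closure of the class of homeomorphisms. In the plane, the closure in $W^{1,p}$ was described by Iwaniec and Onninen \cite{IO2} for $p\ge2$. De Philippis and Pratelli \cite{PP} described it for all $p\geq1$ by means of their no-crossing condition, building on the work of Hencl and Pratelli \cite{HP}.

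To allow for fracture one passes to $BV$. Pratelli and Radici \cite{PR} approximated $BV$ homeomorphisms area-strictly by diffeomorphisms. Campbell, Kauranen and Radici \cite{CKR1} introduced the condition $NCBV$. It asks that the restriction of the map to any generic finite grid of horizontal and vertical lines, with its jumps filled by segments, be a uniform limit of continuous injective maps; see \cite[Section 3.1]{CKR2}. In \cite{CKR2} they proved that this condition characterizes the area-strict limits of diffeomorphisms.

These results control energies of linear growth. The energies of elasticity also contain a term $\psi(\det Df)$ which blows up under total compression, or which is finite only for $\det Df=1$; see \cite{B}. Area-strict convergence gives no upper bound for such a term. We show that $NCBV$ is nevertheless enough to make all these terms converge along a single sequence.

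We keep the domain and the boundary values of \cite{CKR2}. Let $Q=(-1,1)^2$. Let $\Hom$ be the class of $BV$ homeomorphisms of $\overline Q$ equal to the identity on $\partial Q$, and let $\Diff$ be the class of $C^\infty$ diffeomorphisms of $\overline Q$ equal to the identity near $\partial Q$. We write $\nabla f$ for the approximate gradient and $J_f=\det\nabla f$. A \emph{volumetric density} is a convex lower semicontinuous function $\psi:[0,\infty)\to[0,\infty]$ which is not identically $\infty$. We put $\psi^\infty=\lim_{t\to\infty}\psi(t)/t$ and
$$
\V_\psi(f)=\int_Q\psi(J_f)\,dx+\psi^\infty\Big(4-\int_QJ_f\,dx\Big),\qquad \infty\cdot0=0 .
$$
The bracket measures the area opened by cavities and cracks. For the maps considered below both $J_f$ and the bracket are nonnegative.

Let $\D$ be the unit disc. A \emph{monotone pair} consists of two continuous surjections $p,q:\overline\D\to\overline Q$ of class $W^{1,2}$ with connected fibres, which agree on $\partial\D$ and map it onto $\partial Q$ with degree one. The pair \emph{represents} $f$ if $q=f\circ p$ almost everywhere on $\{J_p>0\}$. Our main result is as follows.

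\begin{thm}\label{main}
Let $f\in BV(Q;Q)$ be equal to the identity on $\partial Q$. The following are equivalent.
\begin{enumerate}
\item $f$ satisfies the $NCBV$ condition.
\item $f$ is represented by a monotone pair with $\int_\D|Dq\adj Dp|=|Df|(Q)$.
\item There are $g_k\in\Diff$ converging to $f$ area-strictly such that, for every volumetric density $\psi$,
\begin{equation}\label{Vol}
\int_Q\psi(J_{g_k})\le\Big(1+\frac1k\Big)\V_\psi(f)\quad\text{and}\quad\lim_{k\to\infty}\int_Q\psi(J_{g_k})=\V_\psi(f).
\end{equation}
\end{enumerate}
\end{thm}

Taking $\psi$ with values in $\{0,\infty\}$, we see that $J_f\ge a$ a.e.\ forces $J_{g_k}\ge a$, and that $J_f=1$ a.e.\ forces every $g_k$ to preserve area. Together with Corollary~\ref{Lower}, this identifies the area-strict limits of area-preserving diffeomorphisms as the $NCBV$ maps with $J_f=1$ a.e. If $f\in W^{1,1}$, the convergence in (3) is strong in $W^{1,1}$.

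An incompressible body may also slip along a curve, as when a disc is rotated inside $Q$. The approximating maps then fill the jumps by arcs instead of segments, so it is desirable to go beyond strict convergence. Let $W:\R^{2\times2}\to\R$ be convex with
\begin{equation}\label{Growth}
c|A|\le W(A)\le C(1+|A|),\qquad c>0,
\end{equation}
and let $\W$ be the usual extension of $\int_QW(Du)$ to $BV$, recalled in Section~\ref{Functionals}.

\begin{thm}\label{weak}
Let $h_k\in\Hom$ converge weakly* in $BV$ to $f$. Then there are $g_k\in\Diff$ converging weakly* to $f$ which satisfy \eqref{Vol} for every volumetric density, and
$$
\limsup_{k\to\infty}\W(g_k)\le\liminf_{k\to\infty}\W(h_k).
$$
Moreover, if $\overline\W(f)$ is the infimum of the right-hand side over all such sequences $h_k$, then
$$
\inf\Big\{\liminf_{k\to\infty}\int_QW(Dg_k)+\psi(J_{g_k}):\ g_k\in\Diff,\ g_k\wstar f\Big\}=\overline\W(f)+\V_\psi(f).
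$$
\end{thm}

\subsection{Overview of the proof}

In Section~\ref{Pairs} we parametrize the graphs of the homeomorphisms conformally, as in the classical solution of the Plateau problem. The limit is a monotone pair. By a theorem of Iwaniec and Onninen both members of the pair are strong limits of diffeomorphisms. This produces a new sequence whose gradients do not oscillate and concentrate in only one direction near a typical singular point.

Section~\ref{Ext} contains the main tool, Theorem~\ref{Extension}. It says that the $W^{1,1}$ extension theorem of Hencl and Pratelli \cite[Theorem 2.1]{HP} remains true if the extension is required to have constant Jacobian. We then derive versions with almost no loss of energy, for boundary values that are almost one-dimensional or almost affine.

In Section~\ref{Constr} we follow the scheme of good and bad cells used in \cite{HP,PP,CKR2}. Before extending, we perturb the target so that the image of each cell has the right area. Jensen's inequality then gives the bound in \eqref{Vol} for all $\psi$ at once.

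\section{Preliminaries}

All homeomorphisms preserve orientation, and PL means finitely piecewise affine. A polygon $P$ is the closed region bounded by a simple closed polygonal line; $|P|$ is its area and $\per P$ its perimeter. A crosscut is a simple polygonal arc in $P$ meeting $\partial P$ exactly at its endpoints. The length of a curve $\gamma$ is $\ell(\gamma)$. Matrices carry the Euclidean norm, so $|\adj A|=|A|$. Maps of $Q$ are extended to the plane by the identity.

A \emph{CJ map} is a PL homeomorphism between polygons with constant Jacobian. We write $S=[0,1]^2$. If a map $g$ is transplanted linearly from $S$ to $[0,a]\times[0,b]$, then $\int|D_1g|$ is multiplied by $b$ and $\int|D_2g|$ by $a$.

\subsection{Approximation theorems}

We use $NCBV$ only through the following part of \cite[Theorem 1.1]{CKR2}.

\begin{thm}\label{CKR}
A map $f\in BV(Q;Q)$ equal to the identity on $\partial Q$ satisfies $NCBV$ if and only if it is an area-strict limit of diffeomorphisms belonging to $\Hom$.
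\end{thm}

The first part of the next theorem is due to Pratelli and Radici \cite{PR}, and is also a special case of Theorem~\ref{CKR}. The second is \cite[Theorem 1.1]{HP}, in its version for polygons and piecewise affine boundary values.

\begin{thm}\label{PL}
Every $h\in\Hom$ is an area-strict limit of maps in $\Hom\cap W^{1,1}$. Every $h\in\Hom\cap W^{1,1}$ is a limit, uniformly and in $W^{1,1}$, of PL maps in $\Hom$.
\end{thm}

The following is the approximation theorem of Iwaniec and Onninen \cite{IO1}, combined with \cite{IKO}.

\begin{thm}\label{IO}
Let $p:\overline\D\to\overline Q$ be a continuous surjection of class $W^{1,2}$ with connected fibres. There are continuous maps $p_j:\overline\D\to\overline Q$, equal to $p$ on $\partial\D$ and mapping $\D$ diffeomorphically onto $Q$, which converge to $p$ uniformly and in $W^{1,2}$.
\end{thm}

In particular, each member $p$ of a monotone pair satisfies $J_p\ge0$ and $p_\#(J_p\,dz)=dx$.

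\subsection{Convex functionals of measures}\label{Functionals}

Let $V\ge0$ be a convex function of matrices with at most linear growth. Put $V^\infty(A)=\lim_{t\to\infty}V(tA)/t$ and
$$
\widetilde V(t,A)=tV(A/t)\quad(t>0),\qquad\widetilde V(0,A)=V^\infty(A).
$$
Then $\widetilde V$ is continuous, convex and positively $1$-homogeneous. We set
$$
\W(u)=\int_QW(\nabla u)\,dx+\int_QW^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su| .
$$
Area-strict convergence is equivalent to convergence in $L^1$ together with convergence of $\W$ for $W(A)=\sqrt{1+|A|^2}$. It implies convergence of $\W$ for every $W$ as in \eqref{Growth}, by Reshetnyak's theorem \cite[Theorem 2.39]{AFP}. The functional of measures built in the same way from any convex lower semicontinuous integrand with values in $[0,\infty]$ is weakly* lower semicontinuous \cite[Theorem 2.34]{AFP}.

\subsection{Shortest paths in polygons}

A \emph{gauge} is a convex, positively $1$-homogeneous function $N$ on $\R^2$ which is positive outside the origin. We write $\ell_N(\gamma)=\int N(\gamma')$, and $d_P$ for the inner distance of a polygon $P$.

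\begin{lemma}\label{Geo}
Let all paths be parametrized on $[0,1]$ with constant speed.
\begin{enumerate}
\item For shortest paths $\gamma_1,\gamma_2$ in $P$, the function $d_P(\gamma_1(t),\gamma_2(t))$ is convex.
\item The shortest path between two points of $P$ also minimizes $\ell_N$. Paths between these points whose lengths tend to the minimum converge to it in $W^{1,2}$.
\item If $P$ is cut along a crosscut whose length exceeds the distance $d_P$ of its endpoints by at most $\delta$, then inner distances in either part exceed $d_P$ by at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $(P,d_P)$ is CAT(0). This gives (1), and shows that a locally shortest path is the unique shortest path; see \cite[Chapters II.1, II.2, II.5]{BH}. Among the minimizers of $\ell_N$ take one of least length. By Jensen's inequality, any subarc whose chord lies in $P$ equals that chord. Hence the path is locally shortest. Paths of almost minimal length converge uniformly by uniqueness, and their derivatives converge weakly in $L^2$ with convergence of norms. This proves (2). For (3), reroute a shortest path along the crosscut between its first and last point on the crosscut.
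\end{proof}

\section{Monotone pairs and limits of homeomorphisms}\label{Pairs}

For a monotone pair we write $M=Dq\adj Dp$ and $\mu=p_\#(J_q\,dz)$. Thus $\mu$ is a positive measure of mass $4$ on $\overline Q$.

\subsection{Existence of a monotone pair}

\begin{prop}\label{Compact}
Let $h_k\in\Hom$ be bi-Lipschitz maps converging weakly* to $f$. Then $f$ is represented by a monotone pair such that, along a subsequence, $J_{h_k}dx\wstar\mu$ on $\overline Q$ and
$$
\int_\D\widetilde W(J_p,M)\le\liminf_{k\to\infty}\W(h_k).
$$
\end{prop}

\begin{proof}
Apply the measurable Riemann mapping theorem to the metric $I+Dh_k^TDh_k$. We get a quasiconformal homeomorphism $p_k:\overline\D\to\overline Q$, sending three fixed boundary points to three fixed boundary points, such that $(p_k,q_k)$ with $q_k=h_k\circ p_k$ parametrizes the graph of $h_k$ conformally. Therefore
$$
\int_\D|Dp_k|^2+|Dq_k|^2=2\int_Q\sqrt{1+|Dh_k|^2+J_{h_k}^2}\le16+2|Dh_k|(Q).
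$$
Since $q_k=p_k$ on $\partial\D$, both sequences satisfy the three-point condition. They consist of homeomorphisms onto $\overline Q$, so the Courant--Lebesgue lemma makes them equicontinuous on $\overline\D$. A subsequence converges uniformly and weakly in $W^{1,2}$ to some $(p,q)$. Uniform limits of homeomorphisms onto $\overline Q$ are onto and have connected fibres (see \cite{IO1}), so $(p,q)$ is a monotone pair.

Up to sign, the entries of $(J_p,M,J_q)$ are the $2\times2$ minors of $D(p,q)$. Minors converge weakly* as measures in $\D$. The asserted inequality follows by lower semicontinuity, because
$$
\W(h_k)=\int_\D\widetilde W(J_{p_k},Dq_k\adj Dp_k).
$$
The Jacobians of $p_k,q_k,p,q$ are nonnegative with integral $4$, so their convergence holds on $\overline\D$. Hence $J_{h_k}dx=(p_k)_\#(J_{q_k}dz)\wstar\mu$. Likewise, for continuous $\zeta$,
\begin{equation}\label{Rep}
\int_\D\zeta(p,q)J_p=\lim_{k\to\infty}\int_Q\zeta(x,h_k)=\int_Q\zeta(x,f).
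\end{equation}
The equality of the outer terms for all $\zeta$ means that $(p,q)$ represents $f$.
\end{proof}

\subsection{The sequence generated by a monotone pair}

\begin{prop}\label{Structure}
Let a monotone pair represent $f$. There are PL maps $f_j\in\Hom$ converging weakly* to $f$, a finite singular measure $\sigma\geq0$ on $\overline Q$ and a Borel unit vector field $\nu$ with the following properties.
\begin{enumerate}
\item For every convex $V\ge0$ of at most linear growth,
$$
V(Df_j)\,dx\wstar V(\nabla f)\,dx+w_V\sigma\quad\text{on }\overline Q,
$$
where $w_V$ is bounded and depends only on $V^\infty$. The limit has mass $\int_\D\widetilde V(J_p,M)$.
\item If $V^\infty(A)=|A|$ then $w_V=1$. If $V(A)=|Ae|$ then $w_V=|\nu\cdot e|$.
\item $J_{f_j}dx\wstar\mu$, and the absolutely continuous part of $\mu$ is $J_f\,dx$.
\item There are countably many scalar functions $u\in BV_{\rm loc}(\R^2)$ such that, at $\sigma$-a.e.\ point, one of the densities $dDu/d\sigma$ is a nonzero multiple of $\nu$.
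\end{enumerate}
\end{prop}

\begin{proof}
\step1{The sequence}
Take $p_j,q_j$ from Theorem~\ref{IO} and put $f_j=q_j\circ p_j^{-1}$. As $p_j=q_j$ on $\partial\D$, this diffeomorphism of $Q$ extends continuously by the identity to $\partial Q$. The minors now converge in $L^1$. A change of variables gives, for continuous $\zeta$,
\begin{equation}\label{Limit}
\int_Q\zeta(x,f_j)V(Df_j)\to\int_\D\zeta(p,q)\widetilde V(J_p,M).
\end{equation}
With $V=1$ this shows that $f_j\to f$ in $L^2$, by \eqref{Rep}. In the same way $J_{f_j}dx\wstar\mu$ and
\begin{equation}\label{Df}
Df=p_\#(M\,dz)\quad\text{on }\overline Q.
\end{equation}
By Theorem~\ref{PL} we may replace $f_j$ by a PL map which is $1/j$-close to it in $W^{1,1}$ and whose inverse is uniformly $1/j$-close to $f_j^{-1}$. The limits are unchanged.

\step2{The fibres of $p$}
Let $\Sigma$ be the Borel set of points whose fibre under $p$ is not a single point. Choose a countable dense family of horizontal and vertical chords of $\overline\D$ on which $p$ is absolutely continuous. A nondegenerate continuum meets one of these chords. Hence $\Sigma$ lies in countably many rectifiable curves. Outside $\Sigma$ the map $p^{-1}$ is well defined and continuous.

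Let $Z=\{J_p=0\}$. By the area formula, $p$ maps almost all of $Z$ into a Lebesgue null set. So $\sigma=p_\#(\chi_Z|M|\,dz)$ is singular. On the other hand $p_\#(J_p\,dz)=dx$, so preimages of null sets have measure zero in $\D\setminus Z$. In particular $p$ is injective on almost all of $\D\setminus Z$. Now \eqref{Df} gives $\nabla f\circ p=M/J_p$, and thus $J_f\circ p=J_q/J_p$, a.e.\ on $\D\setminus Z$. This proves (3). Together with \eqref{Limit} it proves (1), with
$$
w_V\sigma=p_\#(\chi_ZV^\infty(M)\,dz).
$$

\step3{The direction $\nu$}
We choose $\nu$ so that the range of $Dp$ is orthogonal to $\nu\circ p$ a.e.\ on $Z$. Then $M\,\nu^\perp(p)=0$ a.e.\ on $Z$, which gives (2).

On $p(Z)\setminus\Sigma$ such a choice is possible because each point has only one preimage. There \eqref{Df} gives $dDf/d\sigma=a\otimes\nu$ with $|a|=1$. So (4) holds outside $\Sigma$ with the components of $f$.

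Up to an $\mathcal H^1$-null set, $\Sigma$ is a disjoint union of Borel subsets of rotated $C^1$ graphs $\{\phi_i=0\}$, where $\nabla\phi_i\ne0$. On these subsets let $\nu=\nabla\phi_i/|\nabla\phi_i|$. The gradient of a scalar Sobolev function vanishes a.e.\ on the preimage of a null subset of $\R$. Applied to $\phi_i\circ p$, this gives the required orthogonality. Applied to the components of $p$, it shows that $Dp=0$ a.e.\ on the preimage of any $\mathcal H^1$-null set. Hence $\sigma\ll\mathcal H^1$, and (4) holds on $\Sigma$ with $u=\chi_{\{\phi_i>0\}}$.
\end{proof}

With Theorem~\ref{PL}, these propositions show that every weak* limit of maps in $\Hom$ has $J_f\ge0$ and $\int_QJ_f\le4$. The first inequality was proved by Petr \cite{P}. Point (3) and lower semicontinuity, applied along arbitrary subsequences, also give the following.

\begin{corollary}\label{Lower}
If $g_k\in\Diff$ converge weakly* to $f$, then $\liminf\int_Q\psi(J_{g_k})\ge\V_\psi(f)$ for every volumetric density $\psi$.
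\end{corollary}

\section{Extension with constant Jacobian}\label{Ext}

\subsection{Changing the boundary values}

We start with a PL form of Moser's theorem. The idea of moving mass between adjacent simplices is taken from Henriques and Pak \cite{HPak}. What matters here is the bound on the number of pieces.

\begin{lemma}\label{Finite}
Let $X,P$ be polygons and let $\varphi:\partial X\to\partial P$ be a homeomorphism with at most $n$ affine pieces. Then $\varphi$ extends to a CJ map $g$ with at most $K(n)$ triangular affine pieces. In particular
$$
\int_X|Dg|\le2K(n)\diam X\diam P.
$$
\end{lemma}

\begin{proof}
Triangulate $X$ and $P$ by diagonals, counting all break points as vertices. Map both to a regular polygon, affinely on the triangles. Composing, we get a PL extension $u$ of $\varphi$, affine on the triangles of a triangulation of bounded size $m$. It suffices to find a PL homeomorphism of $X$ with boundedly many pieces which fixes $\partial X$ and carries $(|P|/|X|)\,dx$ to $J_u\,dx$.

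Consider two adjacent triangles with uniformly distributed masses $a,b>0$. Identify them affinely with the left and right parts of the kite with vertices $(-a,0)$, $(b,0)$, $(0,\pm1)$. The mass becomes Lebesgue measure. Let $a',b'>0$ and $a'+b'=a+b$. The map between the two corresponding kites which is affine on their upper and lower halves preserves area. So we can pass from the masses $a,b$ to $a',b'$ by a move with boundedly many pieces which fixes the four outer sides.

Take a spanning tree of the adjacency graph of the triangles, and one of its leaves. In at most $m$ moves we gather almost all the mass in the neighbour of the leaf. One more move gives the leaf its final mass. Delete the leaf and repeat. The number of moves is bounded, and so is the number of pieces of their composition.

Finally, on each affine piece $\int|D_ig|\le\diam X\diam P$ by Fubini's theorem.
\end{proof}

\begin{lemma}\label{Slide}
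Let $h:S\to P$ be a CJ map, let $\theta$ be an increasing PL homeomorphism of the bottom side of $S$, and let $l$ be the length of the image of this side. For every $\eps>0$ there are a strip $Z=[0,1]\times[0,\delta]$ and a CJ map $g:S\to P$, equal to $h\circ\theta$ on the bottom side and to $h$ on the other sides and outside $Z$, such that
$$
\int_Z|D_1g|\le\eps,\qquad\int_Z|D_2g|\le Cl .
$$
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $0=s_0<\dots<s_m=1$ be the break points of $\theta$. For small $\eta>0$ the numbers $r_i=(1+\eta)s_i-\eta\theta(s_i)$ increase. So the broken lines with vertices $(\theta(s_i),0)$, $(r_i,\eta)$, $(s_i,1)$ are disjoint. The part of $S$ to the left of the $i$-th one has area $s_i$.

Define $T$ as $\theta$ on the bottom side and as the identity on the top side. Let it map $\{s_i\}\times[0,1]$ onto the $i$-th broken line, preserving the second coordinate. Lemma~\ref{Finite} extends $T$ to an area-preserving map of $S$ with at most $K(6)$ pieces in each column. Put
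$$
T_\delta(s,t)=\big(T^1(s,t/\delta),\delta T^2(s,t/\delta)\big)
$$
and $g=h\circ T_\delta$ on $Z$. Since $D_1T_\delta$ is bounded independently of $\delta$, we have $\int_Z|D_1g|=O(\delta)$. Each vertical segment of $Z$ is mapped by $T_\delta$ onto at most $K(6)$ segments. As $h$ is PL, it maps any segment in $Z$ to a curve of length at most
$$
\int_0^1\sup_{t<\delta}|D_1h(s,t)|\,ds+O(\delta)=l+O(\delta).
$$
This gives the second estimate.
\end{proof}

For a polygon $P$ let
$$
E(P)=\per P+\inf\Big\{\int_S|Dh|:\ h:S\to P\text{ is a CJ map}\Big\}.
$$
By Lemma~\ref{Finite},
\begin{equation}\label{ngon}
E(P)\le C(n)\per P\quad\text{if $P$ has at most $n$ sides.}
\end{equation}

\begin{corollary}\label{Any}
If $X$ is a convex polygon, every PL homeomorphism $\varphi:\partial X\to\partial P$ extends to a CJ map $g$ with $\int_X|Dg|\le C\diam X\,E(P)$.
\end{corollary}

\begin{proof}
First let $X=S$. Take an almost optimal $h$ and put $\theta=h^{-1}\circ\varphi$. By the intermediate value theorem $\theta$ maps some arc of length $2$ onto an arc of length $2$. Hence $\theta=\rho\circ\theta_1\circ\theta_2\circ\rho'$, where $\rho,\rho'$ are shifts by arc length and $\theta_1,\theta_2$ are supported in two fixed halves of $\partial S$. Coning from the centre extends a shift to a CJ map with an absolute bi-Lipschitz constant. Each of the two halves is carried onto the bottom side by a fixed CJ map of $S$, by Lemma~\ref{Finite}. Composition with these maps changes the energy by a bounded factor. So two applications of Lemma~\ref{Slide} prove the claim.

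A general $X$ has, by John's theorem, an affine image lying between concentric discs of radii $1$ and $2$. A cone map from $S$ to this image which preserves the relative areas of sectors is a CJ map with an absolute Lipschitz constant. Thus there is a CJ map $T:S\to X$ with $|DT|\le C\diam X$. Extend $\varphi\circ T$ to $g$ and note that
$$
\int_X|D(g\circ T^{-1})|\le\int_S|Dg|\,|DT|.\qedhere
$$
\end{proof}

\subsection{The general extension theorem}

\begin{thm}\label{Extension}
There is an absolute constant $C$ with the following property. If $X$ is a convex polygon and $P$ is any polygon, then every PL homeomorphism $\varphi:\partial X\to\partial P$ extends to a PL homeomorphism $g:X\to P$ with
$$
J_g=\frac{|P|}{|X|}\quad\text{and}\quad\int_X|Dg|\le C\diam X\per P .
$$
\end{thm}

\begin{proof}
By Corollary~\ref{Any} it suffices to prove that $E(P)\le C\per P$.

\step1{Bands}
A \emph{band} is, up to a rotation, the region between the graphs of two continuous PL functions on a compact interval, one strictly below the other. We claim that $E(B)\le C\per B$ for every band $B$.

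Consider a trapezoid with vertical sides of lengths $l$ on the left and $l'$ on the right. Let its other sides be the vectors $v,v'$, and put $\alpha=l/(l+l')$. Map the corners of $S$ to its vertices and $(\alpha,\frac12)$ to the mean of its vertices. Extend affinely to the four triangles. In both figures these have relative areas $\frac\alpha2,\frac{1-\alpha}2,\frac14,\frac14$, so we get a CJ map $h$. It satisfies
$$
\int_S|D_1h|=\tfrac14\big(|v|+|v'|+|v+v'|\big)\le\tfrac12\big(|v|+|v'|\big),
$$
and $\int_S|D_2h|$ is at most four times the diameter of the trapezoid.

Now cut $B$ into trapezoids and $S$ into vertical strips of proportional areas, and use these maps. Summing the estimates proves the claim.

\step2{Chains}
Polygons $P_1,\dots,P_m$ form a \emph{chain} if consecutive ones meet in a nondegenerate arc and all other pairs are disjoint. Cut $S$ into vertical strips with areas proportional to $|P_i|$, choose matching boundary values and apply Corollary~\ref{Any}. This gives
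\begin{equation}\label{Chain}
E(P_1\cup\dots\cup P_m)\le C\sum_iE(P_i).
\end{equation}

\step3{A tiling of controlled length}
Call a polygon \emph{monotone} if all its vertical sections, or all its horizontal sections, are connected. We tile $P$ by monotone polygons $H_1,\dots,H_m$ with
\begin{equation}\label{Tiles}
\sum_i\per H_i\le C\per P.
\end{equation}
Take a square grid of mesh $s$ so small that at most $Cs^{-1}\per P$ closed squares meet $\partial P$, each of them meeting at most two sides. The lines through those sides cut such a square into at most four convex pieces. We keep the pieces lying in $P$. Group the other squares in $P$ into maximal edge-connected unions $U$. Since $P$ is simply connected, these have no holes or pinch points, so they are polygons. Their total perimeter is at most $C\per P$.

We cut each $U$ by the histogram partition known in computational geometry \cite{L}. Choose a side $e$ of $U$, and let $H$ be the union of the maximal columns of squares in $U$ standing perpendicularly on $e$. Then $H$ is monotone. The far ends of the columns lie on $\partial U\setminus e$ and have total length $\ell(e)$. The rest of $U$ consists of polygons, each attached to $H$ along one segment. Repeat the construction in each of them, with that segment as $e$. The process ends because each step removes a square. All the far ends lie on $\partial U$ and they do not overlap. So the cuts have total length at most $\per U$, and \eqref{Tiles} follows.

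\step4{Joining the tiles into a chain}
Let $\delta>0$ be small. Moving the sides of $H_i$ inwards by $\delta$ gives a closed polygonal line $\gamma_i$. Moving them by $2\delta$ gives a monotone polygon. We turn the latter into a band $B_i$ inside $\gamma_i$ by slightly tilting the steps of its two graphs and cutting off its extreme vertices.

Add disjoint segments of length $O(\delta)$ joining each $\gamma_i$ to $B_i$, joining $\gamma_i$ to $\gamma_j$ whenever $H_i$ and $H_j$ share a segment, and joining one $\gamma_i$ to $\partial P$. With the $\gamma_i$ they form a connected graph. A spanning tree of it has length at most $C\per P$. It meets each of $\partial P,B_1,\dots,B_m$ in exactly one point, which is a leaf.

Walk closely around this tree, starting from $\partial P$. After renumbering, we get disjoint polygonal arcs from $\partial P$ to $B_1$, from $B_1$ to $B_2$, and so on up to $B_m$. They meet $\partial P$ and the bands only at their ends, and their total length is at most $C\per P$. Thicken each segment of these arcs to a very thin convex quadrilateral, so that the quadrilaterals and the bands form a chain. Its union $P'$ satisfies $E(P')\le C\per P$, by Step~1, \eqref{ngon}, \eqref{Chain} and \eqref{Tiles}.

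The polygon $P'$ meets $\partial P$ in one segment. Hence $P''=\overline{P\setminus P'}$ is a polygon, separated from $P'$ by one crosscut. As $\delta\to0$, the ratio $\vartheta=|P''|/|P|$ tends to zero, while the number of sides of $P''$ stays bounded. By \eqref{ngon}, $E(P'')$ stays bounded too. Cut from a corner of $S$ a triangle of area $\vartheta$ and diameter $2\sqrt\vartheta$. Using Corollary~\ref{Any} with matching boundary values, map it onto $P''$ and the remaining pentagon onto $P'$. Then
$$
E(P)\le\per P+CE(P')+C\sqrt\vartheta\,E(P'').
$$
Let $\delta\to0$.
\end{proof}

\subsection{Extensions with almost no loss}

The next proposition will be used at singular points. As in \cite{HP}, we cut the target along shortest paths joined by short rungs.

\begin{prop}\label{Thin}
Let $N$ be a gauge, $n\ge2$, and let $\varphi:\partial S\to\partial P$ be a PL homeomorphism with $\per P\le L$. Suppose that the images of the vertical sides have length at most $L/n$. Suppose also that the images of the horizontal sides, run from left to right, have $\ell_N\le l$. Then $\varphi$ extends to a CJ map $g$ with
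$$
\int_SN(D_1g)\le l+CL/n,\qquad\int_S|D_2g|\le Cn^2L,
$$
where $C$ depends only on the bounds for $N$ on the unit circle.
\end{prop}

\begin{proof}
We call the images of the four sides the bottom, top, left and right of $P$.

\step1{Small cells}
Run along the bottom, the right and the top. Divide this curve into at most $n+3$ arcs of length at most $L/n$ by interior points $a_1,\dots,a_m$, so that the right is one of the arcs. Choose distinct interior points $b_1,\dots,b_m$ of the left, in increasing order. Let $\gamma_i$ be the shortest path from $b_i$ to $a_i$. By Lemma~\ref{Geo}, for all $t\in[0,1]$,
\begin{equation}\label{Close}
\begin{gathered}
d_P(\gamma_i(t),\gamma_{i+1}(t))\le CL/n,\\
\big|\ell_N(\gamma_i|_{[0,t]})-\ell_N(\gamma_{i+1}|_{[0,t]})\big|\le CL/n .
\end{gathered}
\end{equation}
Let $\Gamma_i$ be $\gamma_i$ followed by the part of the bottom or top from $a_i$ to the right. Comparing $\gamma_i$ with a path along $\partial P$, we get
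\begin{equation}\label{Short}
\ell_N(\Gamma_i)\le l+CL/n.
\end{equation}

By Lemma~\ref{Geo}(3) we can replace the $\gamma_i$, one after another, by pairwise disjoint crosscuts of almost the same lengths. By Lemma~\ref{Geo}(2), the bounds \eqref{Close} and \eqref{Short} persist. Using Lemma~\ref{Geo}(3) again, join $\gamma_i(k/n)$ to $\gamma_{i+1}(k/n)$, for $0<k<n$, by disjoint crosscuts of the region between these curves, each of length at most $CL/n$. We call them rungs. Now $P$ is divided into at most $Cn^2$ cells of perimeter at most $CL/n$. The regions below $\gamma_1$ and above $\gamma_m$ count as single cells.

\step2{Layers}
We pass from the bottom to the top through simple paths joining the left to the right, crossing one cell at a time. We visit $\Gamma_1,\dots,\Gamma_m$ in this order. If $a_i$ is on the bottom, the paths between $\Gamma_i$ and $\Gamma_{i+1}$ follow $\gamma_{i+1}$, then the $k$-th rung, then $\Gamma_i$, for $k=1,\dots,n-1$. If $a_i$ is on the top, they follow $\gamma_i$, the $k$-th rung and $\Gamma_{i+1}$, for $k=n-1,\dots,1$. By \eqref{Close} and \eqref{Short}, all these paths have $\ell_N\le l+CL/n$.

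The paths overlap, but they are ordered, so we can make them disjoint. Remove tiny neighbourhoods of all vertices. Replace each remaining segment by very close parallel copies, one for each path using it, in the order of the paths. Then reconnect the copies by disjoint arcs in the removed neighbourhoods, separating common endpoints along the left and the right. The bottom and the top are not moved.

The new paths cut $P$ into at most $Cn^2$ layers. Each layer is a chain from the left to the right. It consists of thin rectangles along the common segments of two consecutive paths, polygons of arbitrarily small total perimeter near the vertices, and one polygon of perimeter at most $CL/n$ coming from the crossed cell.

\step3{The map}
Cut $S$ into horizontal strips corresponding to the layers. Cut each strip into rectangles corresponding to the members of the chain, with all areas in proportion. Map affinely onto the thin rectangles. For the other members use Theorem~\ref{Extension} on $S$ and transplant, with matching values on the vertical sides. On a strip of height $b$ we get
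$$
\int N(D_1g)\le b\,(l+CL/n),\qquad\int|D_2g|\le CL.
$$
Apply Lemma~\ref{Slide} on the horizontal sides of each strip, so that the maps agree with each other and with $\varphi$ there. The two estimates are preserved. Finally apply Lemma~\ref{Slide} on the two vertical sides of $S$ to attain $\varphi$. This adds at most $CL/n$ to the first integral and arbitrarily little to the second.
\end{proof}

At regular points we use the following lemma. Its degenerate case is modelled on the Lipschitz truncation method.

\begin{lemma}\label{Regular}
Let $\det A\ge0$ and $\eta>0$. There is $\delta>0$ with the following property. Let $R$ be a rectangle of diameter $d$ whose side ratio is at most $2$. Let $u$ be a PL homeomorphism defined on $R$ with
$$
\int_R|Du-A|+d\int_{\partial R}|\partial_\tau u-A\tau|\le\delta d^2,
$$
where $\tau$ is the unit tangent. Then there is a PL homeomorphism $g$, equal to $u$ on $\partial R$, with $\int_R|Dg-A|\le\eta d^2$. It has constant Jacobian if $\det A>0$, and $J_g\le1$ if $\det A=0$.
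\end{lemma}

\begin{proof}
Let $\det A>0$. After affine changes of variables we may assume that $R=S$, $A=I$ and $|u-\id|\le C\delta$ on $\partial S$. Then $P=u(S)$ has area $1+O(\delta)$. Fix a large $n$. On $S'=[\frac1n,1-\frac1n]^2$ let $g$ be the dilation about the centre with Jacobian $|P|$.

The frame $S\setminus S'$ is cut into $4n-4$ squares by segments $[a,b]$ with $a\in\partial S'$ and $b\in\partial S$. For each of them, follow the ray from $g(a)$ in the direction $b-a$ to its first point $u(b')$ on $\partial P$. Then $|b'-b|=O(\delta)$. Map $[a,b']$ affinely onto $[g(a),u(b')]$. The segments $[a,b']$ cut the frame into convex quadrilaterals. These and the corresponding regions of $P$ have areas $n^{-2}+O(\delta)$. Going around the frame, move the images of the midpoints of the segments sideways by at most $C(n)\delta$, so that every ratio of areas becomes $|P|$. The last ratio is then correct automatically. Theorem~\ref{Extension} extends $g$ to the frame with energy at most $C/n$. Choose $n$ large and then $\delta$ small.

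Now let $\det A=0$. By scaling we may take $d=1$, and constants may depend on $A$. The curve $u(\partial R)$ is $\delta$-close to a segment, so $\int_RJ_u\le C\delta$. Let $F$ be the union of the closed affine pieces on which $J_u>1$. Fix a small $\theta>0$. There is an open set $O$ with $|O|\le C\delta/\theta$ which contains $F$ and the set where the maximal function of $\chi_RJ_u$ exceeds $\theta$. Cover $F$ by finitely many Whitney squares $S_i$ of $O$, parallel to $R$ and meeting $F$. We choose them so that the squares $3S_i$ lie in $O$ and split into an absolutely bounded number of disjoint families. The mean of $\chi_RJ_u$ over $3S_i$ is at most $C\theta$.

Treat the families in turn, and let $v$ be the current map. For each $S_i$ of the current family choose $t\in(2,3)$ with
$$
\diam S_i\;\ell\big(v(R\cap\partial(tS_i))\big)\le C\int_{R\cap3S_i}|Dv|.
$$
On the rectangle $R\cap tS_i$, whose area is at least $|S_i|/4$, replace $v$ by the extension from Theorem~\ref{Extension}. This replaces $J_v$ by its mean. By induction the Jacobian is at most $C\theta$ wherever the map has been modified. So the final map $g$ has $J_g\le1$ if $\theta$ is small.

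After each round the energy on $O\cap R$ is at most $C$ times its previous value plus $C|O|^{1/2}\ell(u(\partial R))$. Hence
$$
\int_{O\cap R}|Dg|\le C\big(\delta+|O|+|O|^{1/2}\big).
$$
Since $g=u$ outside $O$, the claim follows for small $\delta$.
\end{proof}

\subsection{Smoothing}

Without the bounds on the Jacobian, smoothing of PL homeomorphisms is due to Mora-Corral and Pratelli \cite{MP}.

\begin{lemma}\label{Smooth}
Let $g\in\Hom$ be PL and equal to the identity near $\partial Q$, with $0<a\le J_g\le b$. For small $\delta>0$ there are $g_\delta\in\Diff$ with $a\le J_{g_\delta}\le b$, which are uniformly Lipschitz and equal to $g$ outside a set of measure $O(\delta)$.
\end{lemma}

\begin{proof}
Fix smooth functions $\phi,\chi$, equal to $y^+$ for $|y|\ge1$, with $\int(\phi-y^+)\,dy=0$ and $0\le\chi'\le1$. Near an edge, in coordinates in which it lies on $\{x_2=0\}$, we have $g(x)=c+A(x_1+sx_2^+,x_2+tx_2^+)$ with $t>-1$. In the strip $|x_2|\le\delta$ replace $g$ by
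$$
c+A\big(x_1+s\delta\phi(x_2/\delta),\ x_2+t\delta\chi(x_2/\delta)\big).
$$
This maps the infinite strip diffeomorphically onto the same image, with Jacobian in $[a,b]$.

Near a vertex where $g$ is not affine, rescale to $\delta=1$ and regard $g$ as a $1$-homogeneous map of the plane. Outside a large disc the strips are disjoint and the modification $G$ is a smooth embedding. By the smooth Schoenflies theorem we may extend $G$, from outside a larger disc, to a diffeomorphism of the plane. Let $\Pi$ be a much larger convex polygon whose boundary crosses the strips perpendicularly.

If $J_g$ is constant around the vertex, then $t=0$ on each edge, and the condition on $\phi$ gives $|G(\Pi)|=|g(\Pi)|$. Otherwise $|G(\Pi)|/|\Pi|$ tends to a number in $(a,b)$ as $\Pi$ is dilated. In both cases we can fix $\Pi$ and a smooth $\rho:\Pi\to[a,b]$, equal to $J_G$ near $\partial\Pi$, with $\int_\Pi\rho=|G(\Pi)|$. By Moser's theorem \cite{M}, two smooth positive densities on a domain which agree outside a compact subset and have equal integrals are related by a compactly supported diffeomorphism. Composing $G$ with such a diffeomorphism, we obtain the Jacobian $\rho$ on $\Pi$.

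Scale back. The local models do not depend on $\delta$, so the derivatives are uniformly bounded. The resulting map is a local diffeomorphism of the plane, equal to the identity outside a compact subset of $Q$. Hence it belongs to $\Diff$.
\end{proof}

\section{Construction of a sequence with controlled Jacobian}\label{Constr}

Fix $W$ as in \eqref{Growth}, a number $0<\eps<\frac12$ and a monotone pair representing $f$. Take $f_j,\sigma,\nu,\mu$ from Proposition~\ref{Structure}. For a volumetric density $\psi$ define the measure $\Psi=\psi(J_f)\,dx+\psi^\infty\mu^s$, of mass $\V_\psi(f)$. Jensen's inequality and the bound $\psi(s+t)\le\psi(s)+\psi^\infty t$ give
\begin{equation}\label{Jensen}
|X|\,\psi\big(\mu(X)/|X|\big)\le\Psi(X),\qquad\text{in particular}\quad4\psi(1)\le\V_\psi(f).
\end{equation}

To \emph{shrink} a map $u$ by a factor $r<1$ means to replace it by $ru(x/r)$ on $rQ$ and by the identity elsewhere. This turns $\V_\psi(u)$ into $r^2\V_\psi(u)+4(1-r^2)\psi(1)$, which is no larger. For the same reason it does not increase $\W$ on PL maps in $\Hom$. We shrink $f$ and all $f_j$ by one factor, so close to $1$ that $f$ moves by less than $\eps$ in $L^1$, and keep the notation. The conclusions of Proposition~\ref{Structure} persist for the rescaled measures, except for the value of the mass in (1). We put
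$$
\lambda=(1+|\nabla f|)\,dx+\sigma,\qquad\omega=W(\nabla f)\,dx+w_W\sigma .
$$
After shrinking we have
\begin{equation}\label{Mass}
(\lambda+\mu)(\partial Q)=0,\qquad\omega(Q)\le\int_\D\widetilde W(J_p,M).
\end{equation}

A line is \emph{admissible} for a subsequence of $f_j$ if it is $(\lambda+\mu)$-null and the images of its intersection with $Q$ have bounded lengths. We select lines as follows. Let $V$ be as in Proposition~\ref{Structure} and let $\gamma$ be the limit of $V(Df_j)\,dx$. Let $I\times I'\subset Q$ be a closed rectangle in some orthonormal coordinates, and let $\delta>0$. Then every subsequence has a further subsequence with an admissible line $\{x_2=y\}$, $y\in I'$, such that
\begin{equation}\label{Select}
\int_IV(Df_j(s,y))\,ds\le\frac{\gamma(I\times I')}{|I'|}+\delta .
\end{equation}
To see this, add to the left-hand side a small multiple of the length of the image of the whole line in $Q$. Then integrate in $y$ and use Fatou's lemma.

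\begin{definition}\label{Good}
A closed rectangle $R\subset Q$ is \emph{good} for a subsequence if its sides lie on admissible lines and the following holds. Whenever $\beta_j\in\Hom$ are PL and $\|D\beta_j-I\|_\infty\to0$, the restriction of $\beta_j\circ f_j$ to $\partial R$ extends, for all large $j$, to a PL homeomorphism $g$ with
$$
\int_RW(Dg)\le\omega(R)+\eps\lambda(R)
$$
and one of the following properties:
\begin{enumerate}
\item[(a)] $J_g$ is constant;
\item[(b)] $J_g\le1$, $\mu(R)\le\eps|R|$ and $|R\cap\{J_f>0\}|\le\eps|R|$.
\end{enumerate}
\end{definition}

\begin{prop}\label{Rect}
There is $c_0>0$ such that $\lambda$-a.e.\ point is the centre of arbitrarily small closed balls $B$ with the following property. Every subsequence has a further subsequence with a good rectangle $R\subset B$ satisfying $\lambda(R)\ge c_0\lambda(B)$.
\end{prop}

\begin{proof}
We take the point in question as the origin, and write $B_r$ for the closed ball of radius $r$ about it.

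\step1{Regular points}
Lebesgue almost every point is a Lebesgue point of $\nabla f$, $J_f$ and $\chi_{\{J_f>0\}}$ at which $\sigma$ and $\mu^s$ have density zero. Let $A=\nabla f(0)$ and $B=B_{3r}$. Apply \eqref{Select} four times with $V=|\cdot-A|$. We get a rectangle $R$ between $[-r,r]^2$ and $[-2r,2r]^2$ such that $u_j=\beta_j\circ f_j$ satisfies
$$
\limsup_{j\to\infty}\Big(\int_R|Du_j-A|+r\int_{\partial R}|\partial_\tau u_j-A\tau|\Big)=o(r^2).
$$
As $W$ is Lipschitz, Lemma~\ref{Regular} gives extensions with
$$
\int_RW(Dg)\le W(A)|R|+o(r^2)\le\omega(R)+o(r^2).
$$
For small $r$ they satisfy (a) if $\det A>0$ and (b) if $\det A=0$. Also $\lambda(R)\ge\lambda(B)/10$.

\step2{Blow-up at singular points}
By the Besicovitch differentiation theorem, $\sigma$-a.e.\ point has the following properties. It is a Lebesgue point of $\nu$ and $w_W$ with respect to $\sigma$. The measure $\lambda-\sigma$ has density zero there with respect to $\lambda$. Finally, for a function $u$ from Proposition~\ref{Structure}(4) and some $a\ne0$,
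\begin{equation}\label{Curl}
|Du-a\nu(0)\lambda|(B_r)=o(\lambda(B_r)).
\end{equation}
Choose coordinates in the domain with $\nu(0)=e_1$, and put $w=w_W(0)$. Let $n$ be a large integer and $\kappa=n^{-3}$. Since $\lambda(B_r)\ge\pi r^2$, there is a sequence $r\to0$ along which
\begin{equation}\label{Doubling}
\lambda(B_{2r})\le(4/\kappa)^3\lambda(B_{\kappa r/2}).
\end{equation}
We may assume that the measures $\lambda(r\,\cdot)/\lambda(B_{\kappa r/2})$ converge weakly* in the interior of $B_2$ to some $\lambda_0$. Then $\lambda_0(B_{\kappa/2})\ge1$. Since $Du$ is curl free, \eqref{Curl} gives $\partial_2\lambda_0=0$. So near $[-\kappa,\kappa]\times[-1,1]$ the measure $\lambda_0$ is the product of a measure in $x_1$ with Lebesgue measure in $x_2$.

Choose $R_0=[-\kappa',\kappa']\times[-1,1]$ with $\kappa/2<\kappa'<\kappa$ and $\lambda_0(\partial R_0)=0$. Put $\Lambda=\lambda(rR_0)$. We can fix $t<1$ such that $\lambda(trR_0)\ge(1-\frac1n)\Lambda$ for all small $r$ in the sequence.

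\step3{The rectangle at a singular point}
Let $N(v)=W^\infty(v\otimes e_1)$. This is a gauge, and
$$
|N(Ae_1)-W^\infty(A)|\le C|Ae_2|.
$$
We select the sides of a rectangle $R$ between $trR_0$ and $rR_0$ by \eqref{Select}. For the horizontal sides use $V(A)=W^\infty(A)+C|Ae_2|$. By the product structure of $\lambda_0$, their images have
$$
\ell_N\le(w+o(1))\frac{\Lambda}{2r}.
$$
For the vertical sides use $V(A)=|Ae_2|$. By Proposition~\ref{Structure}(2) their images have length $o(\Lambda/r)$. For large $j$ the same bounds hold after composition with $\beta_j$.

For small $r$ we may therefore apply Proposition~\ref{Thin} with $L=C\Lambda/r$. Since $R$ has height at most $2r$ and width at most $2\kappa r$, we obtain a CJ extension with
$$
\int_RN(D_1g)\le(w+C/n)\Lambda,\qquad\int_R|D_2g|\le C\kappa n^2\Lambda=C\Lambda/n.
$$
Now $W\le W(0)+W^\infty$, $|R|=o(\Lambda)$, $\lambda(R)\ge(1-\frac1n)\Lambda$ and $\omega(R)\ge w\lambda(R)-o(\Lambda)$. Hence
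$$
\int_RW(Dg)\le\omega(R)+\frac Cn\lambda(R),
$$
with $C$ depending only on $W$. Fix $n\ge C/\eps$. Then $R$ is good, and \eqref{Doubling} gives $\lambda(R)\ge\frac12(\kappa/4)^3\lambda(B_{2r})$.
\end{proof}

In the statement of the next theorem, $f$ is the original map, before shrinking.

\begin{thm}\label{Approx}
Let a monotone pair represent $f$, and let $\eta>0$. There is $g\in\Diff$ such that $\|g-f\|_{L^1}\le\eta$,
$$
\W(g)\le\int_\D\widetilde W(J_p,M)+\eta,\qquad\int_Q\psi(J_g)\le(1+\eta)\V_\psi(f)
$$
for every volumetric density $\psi$.
\end{thm}

\begin{proof}
It suffices to prove the estimates for the shrunken map, with $C\eps$ in place of $\eta$. Here $C$ must not depend on $\eps$ or $\psi$. We pass to subsequences finitely many times without relabelling.

\step1{Choice of the cells}
By Proposition~\ref{Rect} and the Vitali--Besicovitch theorem, any open subset of $Q$ contains finitely many disjoint good rectangles of diameter less than $\eps$ which carry at least the fraction $c_0/2$ of its $\lambda$-measure. Repeat this in the complement finitely many times. We get disjoint good rectangles such that the closure $G$ of their complement in $Q$ has $\lambda(G)<\eps$. Thus $\limsup\int_G|Df_j|<\eps$.

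Let $0<s<\eps$. By Fubini's theorem and Fatou's lemma, there is a translate $\Gamma$ of the square grid of mesh $s$ such that $\mu(\Gamma)=0$ and, along a subsequence, $s\,\ell(f_j(\Gamma\cap G))\le C\eps$. The grid and the admissible lines carrying the sides of the good rectangles cut $G$ into convex polygons. We call them bad cells. The images of the admissible lines and of $\partial Q$ have lengths bounded independently of $s$ and $j$. So if $s$ was taken small enough,
\begin{equation}\label{Bad}
\sum_{X\text{ bad}}\diam X\per f_j(X)\le C\eps .
\end{equation}
Let $X_1,\dots,X_m$ be all the good rectangles and bad cells. Their boundaries are $\mu$-null and their images have bounded perimeters.

\step2{Matching the areas}
By compactness of sets of bounded perimeter we may assume that $\chi_{f_j(X_i)}\to\chi_{Y_i}$ in $L^1$. The sets $Y_i$ partition $Q$ up to a null set, and $|Y_i|=\mu(X_i)$ by Proposition~\ref{Structure}(3). Let $\mathcal I=\{i:\mu(X_i)>0\}$.

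On PL vector fields $\xi$ with compact support in $Q$, consider the linear map
$$
\xi\mapsto\Big(\int_{Y_i}\operatorname{div}\xi\Big)_{i\in\mathcal I}.
$$
Its range is the space of vectors with zero sum. Indeed, if $(a_i)$ is orthogonal to the range, then $\sum a_i\chi_{Y_i}$ has zero gradient in $Q$, so all $a_i$ are equal. Choose fields $\xi_l$ which are mapped to a basis of the range, and put $\beta^t=\id+\sum t_l\xi_l$. For small $t$ this is a PL map in $\Hom$.

The maps
$$
(t,c)\mapsto\Big(\int_{f_j(X_i)}\det D\beta^t-c\,\mu(X_i)\Big)_{i\in\mathcal I}
$$
are polynomials of degree at most two whose coefficients converge. The limit vanishes at $(0,1)$ and has invertible differential there. By the inverse function theorem they have zeros $(t_j,c_j)\to(0,1)$. Put $\beta_j=\beta^{t_j}$ and $u_j=\beta_j\circ f_j$. Then $\|D\beta_j-I\|_\infty\to0$ and
\begin{equation}\label{Areas}
|u_j(X_i)|=c_j\mu(X_i)\quad(i\in\mathcal I),\qquad|u_j(X_i)|\to0\quad(i\notin\mathcal I).
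\end{equation}
Summing shows that $c_j\le1$, with equality unless some cell is $\mu$-null.

\step3{Extension and energy estimates}
Fix a large $j$. Extend $u_j$ from the boundaries of the cells, by Definition~\ref{Good} on good rectangles and by Theorem~\ref{Extension} on bad cells. The resulting PL map $g$ sends each $X_i$ onto $u_j(X_i)$, so $g\in\Hom$. By \eqref{Bad} and \eqref{Mass},
$$
\W(g)\le\omega(Q)+\eps\lambda(Q)+C\eps\le\int_\D\widetilde W(J_p,M)+C\eps .
$$
The difference $g-u_j$ vanishes on the boundary of each cell. So Poincar\'e's inequality gives $\|g-u_j\|_{L^1}\le C\eps\|Dg-Du_j\|_{L^1}\le C\eps$. Hence $\|g-f\|_{L^1}\le C\eps$.

\step4{The Jacobian}
We may assume that $\V_\psi(f)<\infty$. Call a cell degenerate if it is $\mu$-null or if alternative (b) was used on it. For large $j$ we have $J_g\le1$ on every degenerate cell $X$, by \eqref{Areas}. Also $J_f=0$ on at least the fraction $1-\eps$ of $X$. By convexity,
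$$
\int_X\psi(J_g)\le\psi(0)|X|+\psi(1)|g(X)|\le\frac{\Psi(X)}{1-\eps}+\psi(1)|g(X)|.
$$
For large $j$ the images of the degenerate cells have total area at most $5\eps$.

On any other cell $J_g=c_j\mu(X)/|X|$. By convexity and \eqref{Jensen},
$$
\int_X\psi(J_g)\le\Psi(X)+(1-c_j)\psi(0)|X|.
$$
The last term is absent unless there is a $\mu$-null cell $X'$. In that case $\psi(0)\le\V_\psi(f)/|X'|$. Summing over the cells and using \eqref{Jensen}, we get
$$
\int_Q\psi(J_g)\le(1+C\eps)\V_\psi(f)
$$
as soon as $j$ is large, independently of $\psi$.

\step5{Smoothing}
Shrink $g$ slightly, so that it is the identity near $\partial Q$. The estimates persist. Apply Lemma~\ref{Smooth}, with $a$ and $b$ the least and the greatest value of $J_g$. Then $g_\delta\to g$ in $W^{1,1}$. Both values are taken on sets of positive measure, so
$$
\int_Q\psi(J_{g_\delta})\le\int_Q\psi(J_g)+O(\delta)\max\{\psi(a),\psi(b)\}\le(1+O(\delta))\int_Q\psi(J_g),
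$$
uniformly in $\psi$. Take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Pass to a subsequence along which $\W(h_k)$ tends to its lower limit. By Theorem~\ref{PL} we may assume that the $h_k$ are PL. Take the monotone pair from Proposition~\ref{Compact}, and let $g_k$ be given by Theorem~\ref{Approx} with $\eta=1/k$. By \eqref{Growth} the $g_k$ converge weakly* to $f$. They satisfy the bound for $\W$ and the inequality in \eqref{Vol}. Corollary~\ref{Lower} gives the limit in \eqref{Vol}. This also proves the inequality $\le$ in the last formula of the theorem. The opposite inequality follows from Corollary~\ref{Lower} and the definition of $\overline\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). By Theorems~\ref{CKR} and~\ref{PL}, $f$ is an area-strict limit of PL maps in $\Hom$. Proposition~\ref{Compact} with $W(A)=|A|$ gives a monotone pair with $\int_\D|M|\le|Df|(Q)$. The opposite inequality follows from \eqref{Df}. So (2) holds.

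Assume (2). Proposition~\ref{Structure} with $V(A)=|A|$ gives $\sigma(\overline Q)=|D^sf|(Q)$. For $W(A)=\sqrt{1+|A|^2}$ it then gives $\int_\D\widetilde W(J_p,M)=\W(f)$. Let $g_k$ be given by Theorem~\ref{Approx} with $\eta=1/k$. By lower semicontinuity $\W(g_k)\to\W(f)$, so $g_k\to f$ area-strictly. Corollary~\ref{Lower} completes \eqref{Vol}, and (3) holds.

Finally, (3) implies (1) by Theorem~\ref{CKR}.
\end{proof}

\end{document}
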